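\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Lifshitz tails at band edges attained along a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

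\begin{abstract}
Let $h\geq 0$ be a smooth function on $\T^d$ which vanishes exactly to the order $2m$ along a submanifold $M$ of codimension $r$. We consider the integrated density of states $N$ of the Anderson operator with kinetic energy $h$. In every dimension and codimension, we show that
\[
\lim_{E\to0^+}\frac{\log|\log N(E)|}{|\log E|}=\frac{d+r}{4m}
\]
if and only if the second fundamental form of $M$ has full noncommutative rank at every point. This condition is generic when $r\geq2$. When the rank drops by $\nu$, the exponent drops by at least $\nu/(12m)$ and at most $\nu/(4m)$, and the latter value is attained. The main step is an uncertainty principle for functions with frequencies close to $M$, whose proof relies on a Brascamp--Lieb inequality instead of Fourier decay.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the bottom of the spectrum of the random operator
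\begin{equation}\label{op}
H_\omega=H_0+V_\omega \quad\text{on }\ell^2(\Z^d),\qquad \wh{H_0f}=h\wh f,\qquad (V_\omega f)(x)=\omega_xf(x).
\end{equation}
Here $h\geq0$ is a $C^\infty$ function on $\T^d=\R^d/2\pi\Z^d$ with $\min h=0$, and the $\omega_x$ are independent and identically distributed. We suppose that
\begin{itemize}
\item[(H1)] $\omega_0$ takes its values in a bounded interval $[0,b]$, its mean $\bar\omega$ is positive and, for each $\eta>0$, we have $\PP(\omega_0\leq E)\geq\exp(-E^{-\eta})$ for all small $E>0$.
\end{itemize}
Bernoulli and uniform laws are admissible. The integrated density of states is
\[
N(E):=\EE\,\langle e_0,\one_{(-\infty,E]}(H_\omega)e_0\rangle,
\]
where $(e_x)$ is the canonical basis of $\ell^2(\Z^d)$. Its decay as $E\to0^+$ is measured by
\[
\kappa_-:=\liminf_{E\to0^+}\frac{\log|\log N(E)|}{|\log E|}\qquad\text{and}\qquad
\kappa_+:=\limsup_{E\to0^+}\frac{\log|\log N(E)|}{|\log E|}.
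\]
When these two numbers agree, their value is called the Lifshitz exponent.

\medbreak
For the Laplacian the exponent is $d/2$. This was predicted by Lifshitz~\cite{Li}, and proofs for various models can be found in~\cite{DoVa,Si}. For random perturbations of periodic Schr\"odinger operators, Klopp~\cite{Kl99} showed that the value $d/2$ characterizes the nondegenerate band edges. His proof reduces the problem to matrix valued operators of the form~\eqref{op}. Degenerate edges were treated in~\cite{Kl98} for $d=1$, and by Klopp and Wolff~\cite{KlWo} for $d=2$. In~\cite{KlWo} the exponent is expressed through Newton polygons. It depends not only on the order of vanishing of $h$, but also on the way in which its zero set bends. That computation is specific to the plane, and it left open the determination of the exponent in higher dimensions.

\medbreak
We address this question, in any dimension, for the edges which satisfy
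\begin{itemize}
\item[(H2)] $M:=h^{-1}(0)$ is a smooth compact submanifold without boundary, of dimension $n\geq1$ and codimension $r=d-n\geq1$, and $C^{-1}\dist(\cdot,M)^{2m}\leq h\leq C\dist(\cdot,M)^{2m}$ for an integer $m\geq1$.
\end{itemize}
The case $m=1$ is that of a Morse--Bott minimum. The relevant notion of curvature turns out to be the following one. If $\cQ$ is a linear space of symmetric bilinear forms on an $n$-dimensional real vector space $T$, we set
\[
\cQ(U):=\operatorname{span}\{Q(u,\cdot):Q\in\cQ,\ u\in U\}\subset T^*,\qquad
\df\cQ:=\max_{U}\big(\dim U-\dim\cQ(U)\big),
\]
where $U$ runs over the subspaces of $T$. The integer $n-\df\cQ$ is the noncommutative rank of $\cQ$, see~\cite{FoRe}. For $\zeta\in M$, let $\cQ_\zeta$ be the space of the second fundamental forms of $M$ at $\zeta$ in all the normal directions. We define
\[
\nu:=\max_{\zeta\in M}\df\cQ_\zeta\in\{0,\dots,n\}.
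\]
We can now state our main theorem.

\begin{thm}\label{th1}
Assume \textup{(H1)} and \textup{(H2)}. Then
\begin{equation}\label{main}
\frac{d+r}{4m}-\frac{\nu}{4m}\ \leq\ \kappa_-\ \leq\ \kappa_+\ \leq\ \frac{d+r}{4m}-\frac{\nu}{12m}.
\end{equation}
Moreover:
\begin{itemize}
\item[i)] The Lifshitz exponent exists and equals $\frac{d+r}{4m}$ if and only if $\nu=0$.
\item[ii)] Suppose that there are subspaces $A\subset B\subset\R^d$, with $\dim A+\dim B=n+\nu$, such that $M$ contains a nonempty relatively open piece of a translate of $A$, along which $B$ is tangent to $M$. Then the Lifshitz exponent exists and equals $\frac{d+r-\nu}{4m}$.
\end{itemize}
\end{thm}

\begin{remark}$ $
\begin{itemize}
\item[a)] If $r=1$, then $\df\cQ_\zeta$ is the number of vanishing principal curvatures. Thus, for $m=1$, the exponent is $(d+1)/4$ exactly when the Gauss curvature of $M$ has no zero.
\item[b)] If $r\geq2$, then $\nu=0$ for a generic $M$. It may also happen that $\df\cQ_\zeta=0$ although every form in $\cQ_\zeta$ is degenerate. Both facts are checked in Section~\ref{sect-ext}, which also gives examples for ii).
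\item[c)] Theorem~\ref{th1} does not settle the question for arbitrary edges. When $\nu>0$ and ii) does not apply we only obtain~\eqref{main}, and we do not treat singular zero sets.
\end{itemize}
\end{remark}

Let us comment on the proof. The last inequality in~\eqref{main} comes from test functions whose Fourier transform lives in a thin box tangent to $M$, as in Knapp's example (see~\cite{St}). The first inequality is the difficult one. It requires showing that no function with frequencies close to $M$ concentrates on a small set, whatever the shape of this set. For $\delta>0$, let $\Pi_\delta$ be the orthogonal projection of $\ell^2(\Z^d)$ onto the functions whose Fourier transform is supported in
\[
M_\delta:=\{\zeta\in\T^d:\dist(\zeta,M)\leq\delta\}.
\]

\begin{thm}\label{th2}
Let $M\subset\T^d$ be a smooth compact submanifold without boundary, of dimension $n\geq1$ and codimension $r\geq1$. If $\beta<\frac{d+r-\nu}{2}$, then
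\[
\lim_{\delta\to0}\ \sup\big\{\|\one_Y\Pi_\delta\|:Y\subset\Z^d,\ \#Y\leq\delta^{-\beta}\big\}=0.
\]
\end{thm}

The usual route to such a bound goes through the decay of the Fourier transform of the surface measure, as in the Stein--Tomas theorem~\cite{To}. That decay reflects the rank of the individual forms in $\cQ_\zeta$, which can be smaller than the noncommutative rank. We proceed differently. We view the function as a wave with $r$ time variables and decompose it into wave packets. Concentration on $Y$ forces many packets to pass through few cubes, and this must happen at many times. A Brascamp--Lieb inequality forbids such a configuration, and its exponent is controlled by $\nu$. Links between the noncommutative rank and Brascamp--Lieb inequalities were found in~\cite{GGOW}. A different semistability condition was used as a notion of curvature by Gressman~\cite{Gr}.

\medbreak
The paper is organized as follows. Section~\ref{sect-prel} collects three known inequalities and two lemmas of linear algebra. Section~\ref{sect-count} is devoted to the counting problem for the wave packets, and Theorem~\ref{th2} is proved in Section~\ref{sect-nonconc}. We bound $N(E)$ from above in Section~\ref{sect-upper}. In Section~\ref{sect-test} we construct the test functions and complete the proof of Theorem~\ref{th1}. Section~\ref{sect-ext} contains examples and open problems.

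\begin{notation}
We write $a\lesssim a'$ when $a\leq Ca'$, with a constant $C$ independent of the small parameters $E,\delta,\rho$ and of the functions and sets being estimated. The closed ball of center $x$ and radius $s$ is $B(x,s)$. Cubes are half-open, and a $\rho$-cube of $\R^n$ is a set $\rho(l+[0,1)^n)$ with $l\in\Z^n$. In any dimension $D$, we denote by $\chi$ a real function in $C_c^\infty((-1,1)^D)$ such that $\sum_{l\in\Z^D}\chi(\cdot-l)^2=1$. For an integer $k\geq1$, we set
\[
\cG_k:=\{0,1/k,\dots,(k-1)/k\}^r.
\]
\end{notation}

\section{Preliminary results}\label{sect-prel}

We use three results from the literature. The first one is the regularized Brascamp--Lieb inequality of Maldague~\cite{Ma}, which extends~\cite{BCCT}. Let $\ell_j:\R^D\to\R^n$ be finitely many linear surjections, let $0<p\leq1$, and suppose that
\begin{equation}\label{BLcond}
\dim V-p\sum_j\dim\ell_jV\leq\nu\qquad\text{for every subspace }V\subset\R^D.
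\end{equation}
Then there is $C>0$ such that, for all $K\geq1$ and all integrable $f_j\geq0$ which are constant on the $1$-cubes,
\[
\int_{[-K,K]^D}\prod_jf_j(\ell_jz)^p\,dz\leq CK^\nu\prod_j\Big(\int_{\R^n}f_j\Big)^p.
\]
Given finite positive measures $\mu_j$ on $\R^n$ and $s>0$, we apply this to $f_j(x)=\mu_j(B(\lfloor x\rfloor,s'))$, with $s'$ large in terms of $s$ and the $\ell_j$. We get
\begin{equation}\label{BL}
\sum_{z\in\Z^D\cap[-K,K]^D}\ \prod_j\mu_j\big(B(\ell_jz,s)\big)^p\leq CK^\nu\prod_j\mu_j(\R^n)^p,
\end{equation}
where $C$ depends neither on $K$ nor on the measures.

The second one is the matrix Hoeffding inequality~\cite[Theorem 1.3]{Tr}. Let $X_j$ be finitely many independent, centered, Hermitian $D\times D$ matrices. If $X_j^2\leq A_j^2$ for some deterministic Hermitian $A_j$, then
\begin{equation}\label{hoeff}
\PP\Big(\Big\|\sum_jX_j\Big\|\geq u\Big)\leq2D\exp\Big(-\frac{u^2}{8\|\sum_jA_j^2\|}\Big),\qquad u>0.
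\end{equation}

The third one is Talagrand's inequality~\cite{Ta}. Let $G$ be a convex function of finitely many independent variables with values in $[0,b]$, which is $L$-Lipschitz for the Euclidean norm. Then, for an absolute constant $c>0$,
\begin{equation}\label{tal}
\PP\big(|G-\operatorname{med}G|\geq u\big)\leq4\exp\Big(-\frac{cu^2}{b^2L^2}\Big),\qquad u>0,
\end{equation}
where $\operatorname{med}G$ is a median of $G$.

\medbreak
In the next two lemmas $Q_1,\dots,Q_r$ are real symmetric $n\times n$ matrices and $\cQ$ is their span. For $\tau\in\R^r$ we put
\begin{equation}\label{ell}
Q_\tau:=\sum_{i=1}^r\tau_iQ_i,\qquad \ell_\tau(y,\xi):=y+Q_\tau\xi,\quad(y,\xi)\in\R^{2n}.
\end{equation}
The proof of the first lemma adapts a classical argument of Flanders~\cite{Fl}.

\begin{lem}\label{flanders}
Let $V\subset\R^{2n}$ be a subspace and let $s:=\max_\tau\dim\ell_\tau V$. Then
\[
\dim V\leq2s+\df\cQ.
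\]
In addition, $\dim\ell_\tau V=s$ for all but at most $nk^{r-1}$ points $\tau\in\cG_k$.
\end{lem}

\begin{proof}
Fix $\tau$ such that $W:=\ell_\tau V$ has dimension $s$, and choose $v_1,\dots,v_s\in V$ whose images form a basis of $W$. Let $v=(y,\xi)\in V\cap\ker\ell_\tau$ and $\tau'\in\R^r$. For $\lambda\in\R$ we have $\ell_{\tau+\lambda\tau'}v=\lambda Q_{\tau'}\xi$. If $Q_{\tau'}\xi$ were not in $W$, the images of $v_1,\dots,v_s,v$ under $\ell_{\tau+\lambda\tau'}$ would be independent for small $\lambda\neq0$. This contradicts the definition of $s$, and so $Q_{\tau'}\xi\in W$.

Let $U$ be the image of $V\cap\ker\ell_\tau$ under $(y,\xi)\mapsto\xi$. We have just shown that $\cQ(U)\subset W$. Since $y=-Q_\tau\xi$ on $\ker\ell_\tau$, we also have $\dim U=\dim V-s$. Therefore
\[
\dim V-s\leq\dim\cQ(U)+\df\cQ\leq s+\df\cQ.
\]

The last assertion is trivial if $s=0$. Otherwise some $s\times s$ minor of $\ell_\tau|_V$ is a nonzero polynomial in $\tau$ of degree at most $n$. By the Schwartz--Zippel lemma, it has at most $nk^{r-1}$ zeros in $\cG_k$.
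\end{proof}

\begin{lem}\label{flag}
There are subspaces $A\subset B\subset\R^n$ such that $\dim A+\dim B=n+\df\cQ$ and $Q(A,B)=0$ for all $Q\in\cQ$.
\end{lem}

\begin{proof}
Let $U$ achieve the maximum defining $\df\cQ$, and let $U':=\cQ(U)^\perp$. Then $\dim U+\dim U'=n+\df\cQ$ and $Q(U,U')=0$ for all $Q\in\cQ$. Since the forms are symmetric, $A:=U\cap U'$ and $B:=U+U'$ have the required properties.
\end{proof}

\section{An associated counting problem}\label{sect-count}

After a rigid motion, $M$ is locally the graph $\{(\xi,\Phi(\xi))\}$ of a smooth map $\Phi$ from an open subset of $\R^n$ to $\R^r$. We fix such a graph and a compact subset $\Xi$ of the domain of $\Phi$. The normal vectors at $(\xi,\Phi(\xi))$ are the vectors $(-\nabla(\tau\cdot\Phi)(\xi),\tau)$ with $\tau\in\R^r$. Hence the second fundamental forms at this point are the Hessians $D^2(\tau\cdot\Phi)(\xi)$, and
\begin{equation}\label{defphi}
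\df\operatorname{span}\{D^2\Phi_1(\xi),\dots,D^2\Phi_r(\xi)\}\leq\nu\qquad\text{for all }\xi.
\end{equation}
We set
\[
F_\tau(y,\xi):=y+\nabla(\tau\cdot\Phi)(\xi).
\]
Up to a rescaling, this is the position at time $\tau$ of the wave packet labelled by $(y,\xi)$.

\begin{prop}\label{count}
Let $\gamma\in(0,1]$ and $\eps>0$, and let $k$ be such that $\theta:=n/(\gamma k)\leq1/4$. There is $C>0$ such that the following holds for all small $\rho>0$. Let $X\subset\rho\Z^{2n}\cap(\R^n\times\Xi)$ be finite and let $J\subset\cG_k$ satisfy $\#J\geq\gamma k^r$. If, for every $\tau\in J$, the set $F_\tau(X)$ meets at most $N_0$ of the $\rho$-cubes, then
\[
\#X\leq C\rho^{-\nu-\eps}N_0^{2/(1-\theta)}.
\]
\end{prop}

\begin{proof}
We use the induction on scales of~\cite{Gu}, see also~\cite{BBFL,Ma}. There are finitely many sets $J$, so we may fix one of them. By compactness, it suffices to prove the bound when $\Xi$ is replaced by a small neighborhood of an arbitrary $\xi^0\in\Xi$. We take $Q_i:=D^2\Phi_i(\xi^0)$ in~\eqref{ell} and we set
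\[
p:=\frac{2}{(1-\theta)\#J}.
\]
Note that $\#J\geq\gamma k\geq4$, so that $p\leq1$.

\medbreak
\noindent\textbf{Step 1:} \textit{The maps $(\ell_\tau)_{\tau\in J}$ satisfy~\eqref{BLcond}.}
\smallbreak
Let $V\subset\R^{2n}$ and let $s$ be as in Lemma~\ref{flanders}. Since $nk^{r-1}\leq\theta\#J$, this lemma and~\eqref{defphi} give
\[
p\sum_{\tau\in J}\dim\ell_\tau V\geq p(1-\theta)(\#J)s=2s\geq\dim V-\nu.
\]

\medbreak
\noindent\textbf{Step 2:} \textit{Passing from one scale to the next.}
\smallbreak
Let $K\geq3$ be an odd integer, to be fixed below. Let $\Xi_0$ be a cube centered at $\xi^0$, of side $\rho_0$, on which $\|D^2\Phi_i-Q_i\|\leq1/K$ for all $i$. Then $F_\tau-\ell_\tau$ is $(r/K)$-Lipschitz on $\R^n\times\Xi_0$ for $\tau\in J$.

Let $\cD_0$ be a lattice tiling of $\R^n\times\Xi_0$ by cubes of side $\rho_0$, and let $\cD_j$ be its subdivision into cubes of side $\rho_j:=\rho_0K^{-j}$. Denote by $z_P$ the center of a cube $P$. There is $L\geq1$, independent of $K$, such that
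\begin{equation}\label{lip}
|F_\tau(z)-F_\tau(z_P)|\leq L\rho_j\qquad\text{for }z\in P\in\cD_j,\ \tau\in J.
\end{equation}
Given finite positive measures $\mu_\tau$ on $\R^n$, we define
\[
B_{\tau,P}:=B\big(F_\tau(z_P),2L\rho_j\big)\quad\text{for }P\in\cD_j,\qquad
\Sigma_j:=\sum_{P\in\cD_j}\prod_{\tau\in J}\mu_\tau(B_{\tau,P})^p.
\]
If $P'\in\cD_{j+1}$ is contained in $P\in\cD_j$, then $z_{P'}-z_P=\rho_{j+1}z$ for some $z\in\Z^{2n}\cap[-K,K]^{2n}$. By~\eqref{lip} and the Lipschitz bound on $F_\tau-\ell_\tau$,
\[
B_{\tau,P'}\subset B_{\tau,P}\cap\Big(F_\tau(z_P)+\rho_{j+1}B\big(\ell_\tau z,\,2L+r\sqrt{2n}\big)\Big).
\]
We apply~\eqref{BL} to the restrictions of the $\mu_\tau$ to the $B_{\tau,P}$, translated and rescaled accordingly, and we sum over $P$. This gives $\Sigma_{j+1}\leq C_1K^\nu\Sigma_j$, with $C_1$ independent of $K$. We now fix $K$ so that $C_1\leq K^\eps$.

For each $\tau$, the balls $B_{\tau,P}$ with $P\in\cD_0$ have bounded overlap, because their centers form a translate of $\rho_0\Z^n$. Since $p\#J\geq1$, H\"older's inequality yields
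\[
\Sigma_0\leq\prod_{\tau\in J}\Big(\sum_{P\in\cD_0}\mu_\tau(B_{\tau,P})^{p\#J}\Big)^{1/\#J}\lesssim\prod_{\tau\in J}\mu_\tau(\R^n)^p.
\]
Consequently, uniformly in $j\geq0$,
\begin{equation}\label{sigmaj}
\Sigma_j\lesssim K^{j(\nu+\eps)}\prod_{\tau\in J}\mu_\tau(\R^n)^p.
\end{equation}

\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}
\smallbreak
Let $\rho\leq\rho_0$ and let $X\subset\R^n\times\Xi_0$ be as in the statement. Choose $j$ with $\rho_j\leq\rho<K\rho_j$. Let $\mu_\tau$ be the counting measure of a maximal $\rho_j$-separated subset of $F_\tau(X)$, so that $\mu_\tau(\R^n)\lesssim N_0$. A cube $P\in\cD_j$ contains at most one point of $X$. If it contains one, then $\mu_\tau(B_{\tau,P})\geq1$ for all $\tau\in J$, by~\eqref{lip}. Thus $\#X\leq\Sigma_j$, and we conclude by~\eqref{sigmaj}.
\end{proof}

\section{Non-concentration, proof of Theorem~\ref{th2}}\label{sect-nonconc}

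We keep the graph of Section~\ref{sect-count} and we fix a compact set $\Xi'$ in the interior of $\Xi$. For $g\in L^2(\R^n)$ supported in $\Xi$ and $t\in\R^r$, let
\[
U_tg(x):=(2\pi)^{-n/2}\int e^{i(x\cdot\xi+t\cdot\Phi(\xi))}g(\xi)\,d\xi,\qquad x\in\R^n.
\]
Note that $\|U_tg\|_2=\|g\|_2$. The next proposition says that $U_tg$ can concentrate only at a small proportion of the times of a grid.

\begin{prop}\label{times}
Let $a\in(0,1)$ and $\beta_0<(n-\nu)/2$. There are $k$ and $R_0$ with the following property. Let $R\geq R_0$, let $g$ be supported in $\Xi'$ with $\|g\|_2=1$, and let $w_\tau:\R^n\to[0,1]$, $\tau\in\cG_k$, satisfy $\int w_\tau\leq R^{\beta_0}$. Then the set
\[
J_0:=\Big\{\tau\in\cG_k:\int_{\R^n}w_\tau|U_{R\tau}g|^2\,dx\geq a\Big\}
\]
has fewer than $ak^r$ elements.
\end{prop}

\begin{proof}
Put $\gamma:=a^2/8$. We fix $\eps>0$ small and $k$ large so that $\theta=n/(\gamma k)\leq1/4$ and
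\begin{equation}\label{choice}
\beta_0-\frac{n-\nu}{2}+\frac\eps2+2(n+1)\theta<0.
\end{equation}
We argue by contradiction, assuming that $R$ is large and $\#J_0\geq ak^r$. Let $\rho:=R^{-1/2}$.

\medbreak
\noindent\textbf{Step 1:} \textit{Decomposition into wave packets.}
\smallbreak
For $z=(y,\xi)\in Z:=\rho\Z^{2n}\cap(\R^n\times\Xi)$, define
\[
\psi_z(\xi'):=(2\pi\rho)^{-n/2}\chi\Big(\frac{\xi'-\xi}{\rho}\Big)e^{iRy\cdot\xi'},\qquad c_z:=\int g\,\overline{\psi_z}.
\]
We remove from $Z$ the points for which the support of $\psi_z$ does not meet $\Xi'$. For $R$ large, the remaining $\psi_z$ are supported in $\Xi$. Since $Ry$ runs over $\rho^{-1}\Z^n$, Fourier series on cubes of side $2\pi\rho$ show that $g=\sum_zc_z\psi_z$. They also show that, with $\fm(Z'):=\sum_{z\in Z'}|c_z|^2$,
\begin{equation}\label{frame}
\fm(Z)=1,\qquad\Big\|\sum_{z\in Z'}c_z\psi_z\Big\|_2^2\leq\fm(Z')\quad\text{for all }Z'\subset Z.
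\end{equation}

Let $\tau\in\cG_k$. In the integral defining $U_{R\tau}\psi_z(x)$ we set $\xi'=\xi+\rho v$. The phase is then the sum of a constant, of $\rho(x+RF_\tau(z))\cdot v$, and of a function whose derivatives in $v$ are bounded uniformly in $R$, because $R\rho^2=1$. Integrating by parts,
\begin{equation}\label{packet}
|U_{R\tau}\psi_z(x)|\lesssim\rho^{n/2}\big(1+\rho|x+RF_\tau(z)|\big)^{-n-1}.
\end{equation}

\medbreak
\noindent\textbf{Step 2:} \textit{The packets responsible for the concentration at one time.}
\smallbreak
Fix $\tau\in J_0$. For a $\rho$-cube $q$ of center $x_q$, let
\[
Z_q:=\{z\in Z:F_\tau(z)\in q\},\qquad\Gamma_q(x):=(1+\rho|x+Rx_q|)^{-n-1},\qquad \sigma_q:=\rho^n\int w_\tau\Gamma_q>0.
\]
The sets $Z_q$ form a partition of $Z$, and $\#Z_q\lesssim\rho^{-n}$. The points $Rx_q$ form a translate of $\rho^{-1}\Z^n$, and so $\sum_q\Gamma_q\lesssim1$. Hence, for some constant $C_2$,
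\[
\sum_q\sigma_q\leq\sigma:=C_2R^{\beta_0-n/2}.
\]
Note that $\sigma\leq1$ for $R$ large.

Let $\alpha>0$ be a small constant. We split $Z$ into three parts. Let $Z_q'$ consist of the $\lfloor\alpha/\sigma_q\rfloor$ elements of $Z_q$ with the largest $|c_z|$, or of the whole of $Z_q$ if it has fewer elements. Set $Z':=\bigcup_qZ_q'$. Let $Z''$ be the union of the sets $Z_q\setminus Z_q'$ over the cubes such that $\fm(Z_q)\leq\alpha\sigma_q/\sigma$. Finally, let $Z^\tau:=Z\setminus(Z'\cup Z'')$.

By~\eqref{packet}, the bound $\sum_q\Gamma_q\lesssim1$ and the Cauchy--Schwarz inequality,
\[
\int w_\tau\Big|\sum_{z\in Z'}c_zU_{R\tau}\psi_z\Big|^2
\lesssim\sum_q\sigma_q\Big(\sum_{z\in Z_q'}|c_z|\Big)^2
\leq\sum_q\sigma_q\,(\#Z_q')\,\fm(Z_q)\leq\alpha,
\]
with an implicit constant independent of $\alpha$. Moreover $\fm(Z'')\leq\alpha$. Since $\tau\in J_0$ and $w_\tau\leq1$, we deduce from~\eqref{frame} that
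\[
a^{1/2}\leq C\alpha^{1/2}+\fm(Z^\tau)^{1/2}.
\]
We fix $\alpha$, independently of $R$ and $\tau$, so that
\begin{equation}\label{mass}
\fm(Z^\tau)\geq a/4.
\end{equation}

Now let $z\in Z^\tau\cap Z_q$. At least $\lfloor\alpha/\sigma_q\rfloor+1\geq\alpha/\sigma_q$ elements of $Z_q$ have a coefficient of modulus at least $|c_z|$. Since $z\notin Z''$, it follows that
\begin{equation}\label{key}
|c_z|^2\leq\frac{\sigma_q}{\alpha}\,\fm(Z_q)\leq\frac{\sigma}{\alpha^2}\,\fm(Z_q)^2.
\end{equation}
It also follows that $\alpha/\sigma_q\leq\#Z_q\lesssim\rho^{-n}$. As $\sum_q\sigma_q\leq1$, at most $C\rho^{-n}$ of the sets $Z_q$ meet $Z^\tau$. Therefore
\begin{equation}\label{card}
\#Z^\tau\lesssim\rho^{-2n}=R^n.
\end{equation}

\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}
\smallbreak
For $z\in Z$, let $J(z):=\{\tau\in J_0:z\in Z^\tau\}$. By~\eqref{mass},
\[
\sum_z|c_z|^2\,\#J(z)\geq\frac a4\,\#J_0\geq2\gamma k^r.
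\]
Hence the points $z$ with $\#J(z)\geq\gamma k^r$ have total mass at least $\gamma$. So there is $J\subset J_0$ such that
\[
\#J\geq\gamma k^r\qquad\text{and}\qquad\fm\Big(\bigcap_{\tau\in J}Z^\tau\Big)\geq\gamma\,2^{-k^r}.
\]
In view of~\eqref{card}, the points of this intersection with $|c_z|^2<R^{-n-1}$ have total mass $O(R^{-1})$. By dyadic pigeonholing, there is $\lambda\in[R^{-n-1},1]$ for which
\[
X:=\Big\{z\in\bigcap_{\tau\in J}Z^\tau:\lambda\leq|c_z|^2<2\lambda\Big\}\qquad\text{satisfies}\qquad\lambda\,\#X\gtrsim\frac1{\log R}.
\]
If $\tau\in J$ and $q$ meets $F_\tau(X)$, then~\eqref{key} gives $\fm(Z_q)\geq\alpha(\lambda/\sigma)^{1/2}$. Since $\fm(Z)=1$, there are at most $N_0:=\alpha^{-1}(\sigma/\lambda)^{1/2}$ such cubes. Proposition~\ref{count} then yields
\[
\frac1{\log R}\lesssim\lambda\,R^{\frac{\nu+\eps}{2}}\Big(\frac\sigma\lambda\Big)^{\frac1{1-\theta}}
=R^{\frac{\nu+\eps}{2}}\,\sigma\Big(\frac\sigma\lambda\Big)^{\frac\theta{1-\theta}}
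\lesssim R^{\beta_0-\frac{n-\nu}{2}+\frac\eps2+2(n+1)\theta}.
\]
For $R$ large, this contradicts~\eqref{choice}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th2}}]
Let $R:=1/\delta$. Since $\frac{d+r-\nu}{2}=r+\frac{n-\nu}{2}$, we can choose $\beta_0$ such that $\beta-r<\beta_0<\frac{n-\nu}{2}$. Let $f=\Pi_\delta f$ and $\#Y\leq R^\beta$.

For $\delta$ small, $M_\delta$ is covered by a fixed finite number of sets, each of which lifts injectively to $\R^d$ and reads, after a rigid motion,
\begin{equation}\label{patch}
\{(\xi,\Phi(\xi)+s):\xi\in\Xi',\ |s|\leq C\delta\}.
\end{equation}
Splitting $\wh f$, we may assume that it is supported in one of these sets. Then $f$ is the restriction to $\Z^d$ of a function $u$ on $\R^d$ whose Fourier transform is the lift of $\wh f$, and $\|u\|_{L^2}=\|f\|_{\ell^2}$. We have $u=u*\varphi$ for a fixed Schwartz function $\varphi$. By the Cauchy--Schwarz inequality,
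\begin{equation}\label{toweight}
\sum_{x\in Y}|f(x)|^2\lesssim\int_{\R^d}w|u|^2,\qquad\text{where}\quad0\leq w\leq1\quad\text{and}\quad\int_{\R^d}w\lesssim R^\beta.
\end{equation}
Here $w$ is a fixed multiple of $\sum_{x\in Y}|\varphi(x-\cdot)|$. From now on we use the coordinates $(x,t)\in\R^n\times\R^r$ dual to those of~\eqref{patch}.

Let $a\in(0,1)$, and let $k$ and $R_0$ be given by Proposition~\ref{times}.

\medbreak
\noindent\textbf{Claim:} \textit{If $R\geq R_0$, $I=R(l+[0,1)^r)$ with $l\in\Z^r$, and $g$ is supported in $\Xi'$, then}
\[
R^{-r}\int_I\int_{\R^n}w(x,t)|U_tg(x)|^2\,dx\,dt\leq\big(2a+CR^{\beta-r-\beta_0}\big)\|g\|_2^2.
\]
\smallbreak
We may assume that $\|g\|_2=1$. The times at which $\int w(x,t)\,dx>R^{\beta_0}$ form a set of measure at most $CR^{\beta-\beta_0}$, which accounts for the second term. We may therefore set $w=0$ at these times. Each $t\in I$ is uniquely written as $t_0+R\tau$, with $t_0\in Rl+[0,R/k)^r$ and $\tau\in\cG_k$. For fixed $t_0$, we apply Proposition~\ref{times} to $e^{it_0\cdot\Phi}g$ and $w_\tau=w(\cdot,t_0+R\tau)$. The inner integral is always at most $1$, and it is less than $a$ except for a proportion at most $a$ of the $\tau$. Its average over $\tau$ is thus at most $2a$, and the claim follows.

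\medbreak
Let $\phi$ be a Schwartz function on $\R^r$ with $|\phi|\geq1$ on $[0,1]^r$ and with compactly supported Fourier transform. Set $u_l(x,t):=\phi(t/R-l)u(x,t)$. Then $\sum_l\|u_l\|_2^2\lesssim\|u\|_2^2$, and $\wh{u_l}$ is supported in~\eqref{patch}, with a larger $C$. Let $g_{l,s}(\xi):=\wh{u_l}(\xi,\Phi(\xi)+s)$. Fourier inversion, the Cauchy--Schwarz inequality and Plancherel's formula give
\[
|u_l(x,t)|^2\lesssim R^{-r}\int|U_tg_{l,s}(x)|^2\,ds\qquad\text{and}\qquad\int\|g_{l,s}\|_2^2\,ds\lesssim\|u_l\|_2^2.
\]
We apply the claim to each $g_{l,s}$ and we sum over $l$. This yields
\[
\int_{\R^d}w|u|^2\leq C\big(a+R^{\beta-r-\beta_0}\big)\|u\|_2^2.
\]
Neither $C$ nor the number of sets~\eqref{patch} depends on $a$. Recalling~\eqref{toweight}, we conclude by letting $R\to\infty$ and then $a\to0$.
\end{proof}

\section{An upper bound on the density of states}\label{sect-upper}

We first turn Theorem~\ref{th2} into a large deviation estimate. For a finite set $\Lambda\subset\Z^d$, let $W_\Lambda$ be the multiplication by $\one_\Lambda(x)(\omega_x-\bar\omega)$. Note that $\|W_\Lambda\|\leq b$.

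\begin{lem}\label{ld}
Let $0<\beta<\frac{d+r-\nu}{2}$ and $D>0$. There is $c>0$ such that, for all small $\delta$ and all $\Lambda$ with $\#\Lambda\leq\delta^{-D}$,
\[
\PP\big(\|\Pi_\delta W_\Lambda\Pi_\delta\|>\bar\omega/4\big)\leq4\exp(-c\,\delta^{-\beta}).
\]
\end{lem}

\begin{proof}
Let $G_1:=\|\Pi_\delta W_\Lambda\Pi_\delta\|$ and $v_x:=\Pi_\delta e_x$. Then
\[
\Pi_\delta W_\Lambda\Pi_\delta=\sum_{x\in\Lambda}(\omega_x-\bar\omega)\,v_xv_x^*,\qquad\|v_x\|^2=\frac{|M_\delta|}{(2\pi)^d}\lesssim\delta^r,\qquad\sum_{x\in\Lambda}v_xv_x^*\leq1.
\]
These operators act on the span of the $v_x$, whose dimension is at most $\delta^{-D}$. By~\eqref{hoeff}, $\PP(G_1\geq u)\leq2\delta^{-D}\exp(-cu^2\delta^{-r})$. Hence the medians of $G_1$ tend to $0$ as $\delta\to0$, uniformly in $\Lambda$.

Let $s:=\lfloor\delta^{-\beta}\rfloor$. For a unit vector $f=\Pi_\delta f$, let $Y_f$ be a set of $s$ sites carrying the largest values of $|f|$, and let $q_f:=|f|^2\one_{\Lambda\setminus Y_f}$. We have $\|q_f\|_1\leq1$ and $\|q_f\|_\infty\leq1/s$, so that $\|q_f\|_2\leq s^{-1/2}$. Therefore
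\[
G_2:=\sup_f\Big|\sum_{x\in\Lambda}(\omega_x-\bar\omega)q_f(x)\Big|
\]
is a convex and $s^{-1/2}$-Lipschitz function of $(\omega_x)_{x\in\Lambda}$. The variable $G_1$ is given by the same supremum, with $|f|^2$ in place of $q_f$. By Theorem~\ref{th2},
\[
|G_1-G_2|\leq b\sup_{\#Y\leq s}\|\one_Y\Pi_\delta\|^2\to0\qquad\text{as }\delta\to0,
\]
uniformly in $\omega$ and $\Lambda$. For $\delta$ small, $G_1>\bar\omega/4$ thus implies $G_2\geq\operatorname{med}G_2+\bar\omega/8$. It remains to apply~\eqref{tal}.
\end{proof}

\begin{prop}\label{upper}
Under \textup{(H1)} and \textup{(H2)}, we have $\kappa_-\geq\frac{d+r-\nu}{4m}$.
\end{prop}

\begin{proof}
Let $0<\beta<\frac{d+r-\nu}{2}$ and let $E>0$ be small. Fix $K_0$ such that $2b(2/K_0)^{1/2}\leq\bar\omega/4$. By (H2), we have $h\geq K_0E$ outside $M_\delta$, where $\delta:=C_3E^{1/(2m)}$ for a suitable constant $C_3$.

Let $L:=\lceil1/E\rceil$. For $l\in\Z^d$, let $\chi_l(x):=\chi(x/L-l)$ and $\Lambda_l:=\Z^d\cap L(l+(-1,1)^d)$. We say that $\Lambda_l$ is bad if $\|\Pi_\delta W_{\Lambda_l}\Pi_\delta\|>\bar\omega/4$, and good otherwise. Let $\mathcal B$ be the union of the bad boxes. Each site lies in at most $2^d$ boxes, and so Lemma~\ref{ld} gives
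\begin{equation}\label{bad}
\PP(x\in\mathcal B)\lesssim\exp(-c\,\delta^{-\beta})\qquad\text{for all }x\in\Z^d.
\end{equation}

\medbreak
\noindent\textbf{Claim:} \textit{If $f$ is a unit vector supported in a good box $\Lambda$, then $\langle f,H_\omega f\rangle\geq2E$.}
\smallbreak
Suppose not. Then $\langle f,H_0f\rangle\leq2E$, and thus $\|(1-\Pi_\delta)f\|^2\leq2/K_0$. Hence
\[
\langle f,V_\omega f\rangle=\bar\omega+\langle f,W_\Lambda f\rangle\geq\bar\omega-\|\Pi_\delta W_\Lambda\Pi_\delta\|-2b(2/K_0)^{1/2}\geq\frac{\bar\omega}{2}.
\]
Since $H_0\geq0$, this is a contradiction for $E$ small.

\medbreak
The operator $H_\omega-\sum_l\chi_lH_\omega\chi_l$ has the kernel $\frac12H_0(x,y)\sum_l(\chi_l(x)-\chi_l(y))^2$. As $h$ is smooth, Schur's test bounds its norm by $CL^{-2}\leq E/2$. Using the claim, and $H_\omega\geq0$ for the bad boxes, we obtain
\[
H_\omega\geq2E(1-\one_{\mathcal B})-\frac E2.
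\]
Let $P:=\one_{(-\infty,E]}(H_\omega)$. Since $PH_\omega P\leq EP$, we deduce that $P\leq4P\one_{\mathcal B}P$. The law of the pair $(P,\mathcal B)$ is invariant under the translations of $L\Z^d$. With $\Lambda^*:=\{0,\dots,L-1\}^d$, this allows us to exchange the roles of $x$ and $y$ below:
\[
L^dN(E)\leq4\sum_{x\in\Lambda^*}\sum_{y\in\Z^d}\EE\big[\one_{\mathcal B}(y)|P(x,y)|^2\big]
=4\sum_{y\in\Lambda^*}\EE\Big[\one_{\mathcal B}(y)\sum_{x\in\Z^d}|P(x,y)|^2\Big]
\leq4\sum_{y\in\Lambda^*}\PP(y\in\mathcal B).
\]
By~\eqref{bad}, $N(E)\lesssim\exp(-c\,\delta^{-\beta})$. Thus $\kappa_-\geq\beta/(2m)$, and we let $\beta$ tend to $\frac{d+r-\nu}{2}$.
\end{proof}

\section{Two families of test functions}\label{sect-test}

A parallelepiped on which $h$ is small provides a lower bound on $N(E)$. The argument is the usual one for Lifshitz tails.

\begin{lem}\label{test}
Assume \textup{(H1)} and \textup{(H2)}, and let $\zeta_0\in M$ and $\beta>0$. Suppose that, for every small $\delta$, there is a $d\times d$ matrix $T$ such that
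\[
\|T\|\leq1/d,\qquad|\det T|\gtrsim\delta^\beta\qquad\text{and}\qquad\zeta_0+T[-1,1]^d\subset M_{C\delta}.
\]
Then $N(E)>0$ for all small $E>0$, and $\kappa_+\leq\beta/(2m)$.
\end{lem}

\begin{proof}
Let $\delta:=cE^{1/(2m)}$, with $c$ so small that $h\leq E/4$ on $M_{C\delta}$. Let $f\in\ell^2(\Z^d)$ be a unit vector whose Fourier transform is proportional to $\chi(T^{-1}(\zeta-\zeta_0))$. Then $\langle f,H_0f\rangle\leq E/4$ and, for every $j$,
\[
|f(x)|\leq C_j|\det T|^{1/2}(1+|T^{\mathsf t}x|)^{-j}.
\]
Fix $\eta>0$ and let $Y:=\{x\in\Z^d:|T^{\mathsf t}x|\leq E^{-\eta}\}$. Since $\|T\|\leq1$, we can compare sums with integrals. For $E$ small we find
\[
\#Y\lesssim E^{-d\eta}\delta^{-\beta},\qquad\|f\|_1^2\lesssim\delta^{-\beta},\qquad b\sum_{x\notin Y}|f(x)|^2\leq\frac E8.
\]
If $\omega_x\leq E/8$ for all $x\in Y$, then $\langle f,H_\omega f\rangle\leq E/2$. Since $H_\omega\geq0$, this implies $\langle f,Pf\rangle\geq1/2$, where $P=\one_{(-\infty,E]}(H_\omega)$. On the other hand, $\EE|P(x,y)|\leq\frac12\EE[P(x,x)+P(y,y)]=N(E)$. Therefore
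\[
\frac12\,\PP(\omega_0\leq E/8)^{\#Y}\leq\EE\langle f,Pf\rangle\leq\|f\|_1^2\,N(E).
\]
By (H1), we get $|\log N(E)|\lesssim E^{-(d+1)\eta}\delta^{-\beta}$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

We now have all the ingredients for our main result.

\begin{proof}[\textbf{Proof of Theorem~\ref{th1}}]
The first inequality in~\eqref{main} is Proposition~\ref{upper}. To prove the last one, choose $\zeta_0\in M$ with $\df\cQ_{\zeta_0}=\nu$. In orthonormal coordinates centered at $\zeta_0$, the manifold $M$ is the graph of a map $\Phi$ with
\[
\Phi_i(\xi)=\tfrac12Q_i(\xi,\xi)+O(|\xi|^3),\qquad i=1,\dots,r.
\]
Let $A\subset B\subset\R^n$ be given by Lemma~\ref{flag}. We write $\xi=\xi_1+\xi_2+\xi_3$, with $\xi_1\in A$, $\xi_2\in B\cap A^\perp$ and $\xi_3\in B^\perp$. The dimensions $n_1,n_2,n_3$ of these three spaces satisfy
\[
n_1+n_2+n_3=n\qquad\text{and}\qquad n_1-n_3=\nu.
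\]
Since $Q_i(A,B)=0$, we have
\[
|\Phi(\xi)|\lesssim|\xi_1||\xi_3|+|\xi_2|^2+|\xi_3|^2+|\xi|^3.
\]
The right-hand side is $O(\delta)$ on the box centered at $0$ with sides $\delta^{1/3}$, $\delta^{1/2}$ and $\delta^{2/3}$ in the three groups of directions. The product of this box with $[-\delta,\delta]^r$ lies in $M_{C\delta}$. Hence Lemma~\ref{test} applies with
\[
\beta=r+\frac{n_1}{3}+\frac{n_2}{2}+\frac{2n_3}{3}=\frac{d+r}{2}-\frac\nu6.
\]
This proves~\eqref{main}, and i) is an immediate consequence.

To prove ii), we take for $A\subset B$ the subspaces of the statement, and for $\zeta_0$ a point of the flat piece. With the same notation, the hypothesis means that $\Phi(\xi_1)=0$ and that $D\Phi(\xi_1)$ vanishes on $B$, for all small $\xi_1\in A$. Taylor's formula at $\xi_1$ then gives
\[
|\Phi(\xi)|\lesssim|\xi_2|^2+|\xi_3|.
\]
We now use the sides $c$, $\delta^{1/2}$ and $\delta$, where $c>0$ is a small constant. Lemma~\ref{test} applies with
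\[
\beta=r+\frac{n_2}{2}+n_3=\frac{d+r-\nu}{2},
\]
which matches the first inequality in~\eqref{main}.
\end{proof}

\section{Some examples and related problems}\label{sect-ext}

\subsection{Generic edges in codimension at least two}$ $
\medbreak
Suppose that the span of $Q_1,\dots,Q_r$ has positive defect. By Lemma~\ref{flag}, after shrinking $A$ if necessary, there are $A\subset B$ of dimensions $a,a'$, with $a+a'=n+1$, such that $Q_i(A,B)=0$ for all $i$. For a given pair $(A,B)$, this imposes $aa'-a(a-1)/2$ independent linear conditions on each $Q_i$. Such pairs form a manifold of dimension
\[
a(n-a)+(a'-a)(n-a')=2aa'-a^2-a'.
\]
If $r\geq2$, the tuples of positive defect therefore form a closed semialgebraic set of codimension at least
\[
2aa'-a(a-1)-(2aa'-a^2-a')=n+1.
\]
By Thom's jet transversality theorem, $\nu=0$ for an open and dense set of embeddings of a given compact $n$-manifold in $\T^d$. In particular, in every dimension, a Morse--Bott edge along a generic submanifold of codimension $r\geq2$ has Lifshitz exponent $(d+r)/4$.

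\subsection{Zero defect without a nondegenerate normal direction}$ $
\medbreak
Let $n=6$, $r=3$ and $\Phi(\xi',\xi'')=\xi'\times\xi''$ for $\xi',\xi''\in\R^3$. Every $Q_\tau$ with $\tau\neq0$ has rank $4$. However, $Q_1^2+Q_2^2+Q_3^2=2I$. Let $U\subset\R^6$ and $W=\cQ(U)$, and let $P_U,P_W$ be the corresponding orthogonal projections. In Hilbert--Schmidt norm,
\[
2\dim U=\sum_i\|Q_iP_U\|^2=\sum_i\|P_WQ_iP_U\|^2\leq\sum_i\|P_WQ_i\|^2=2\dim W.
\]
So the defect is zero, and a piece of $M$ of this shape does not lower the exponent. This is why Theorem~\ref{th1} involves the noncommutative rank and not the largest rank of a single second fundamental form.

\subsection{Cases of equality when $\nu>0$}$ $
\medbreak
If $M$ is the graph of a quadratic map near a point of defect $\nu$, then Lemma~\ref{flag} shows that the hypothesis of Theorem~\ref{th1}~ii) holds. It also holds if $r=1$ and $M$ has $\nu$ vanishing principal curvatures on a nonempty open set. Indeed, the fibers of the Gauss map are then pieces of $\nu$-dimensional affine spaces. One takes for $A$ the direction of a fiber and for $B$ the tangent space along it.

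\subsection{Open problems}$ $
\medbreak
When $\nu>0$, the size of the largest box contained in $\{h\leq E\}$ depends on the terms of $\Phi$ of order three and higher. We do not know whether, for every real analytic $h$ and every $d$, the best choice in Lemma~\ref{test} gives the Lifshitz exponent. It would also be of interest to carry Theorem~\ref{th1} over to the internal band edges of continuum Schr\"odinger operators, using the reduction of~\cite{Kl99}. We have not done so here.

\end{document}
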